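\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{How Well Can Links Expand? A Local Alon--Boppana Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(a,b)$-regular if it is $a$-regular and the neighbors of each vertex induce a $b$-regular graph, its link. Chapman, Linial and Peled asked how well a large graph of this kind and its links can expand, and proved an Alon--Boppana bound for the graph. We prove one for the links. If the graph and its links are connected and the spectrum of every link lies in $\{\pm b\}\cup[-\lambda b,\lambda b]$, then $\lambda\ge(\frac14-o(1))\sqrt{b/a}$. This is tight up to a constant factor throughout the range $b\ge\sqrt a$. It follows that the degree is $\Omega(\lambda^{-4})$, and we prove this for irregular and weighted $2$-complexes as well. Hence two-dimensional Ramanujan complexes have the least possible degree for their local expansion, up to a constant factor. The same inequality gives a spectral criterion for the finiteness of a fundamental group. For triangular presentations it takes effect at density $\frac12$, where random groups collapse.
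\end{abstract}

\maketitle

\section{Introduction}

The Alon--Boppana theorem \cite{Nil} tells us what expansion costs. A large graph whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value has degree $\Omega(\lambda^{-2})$, and Ramanujan graphs pay no more than that. For high-dimensional expanders, the parameter that drives the applications is the expansion of the \emph{links}, see e.g.\ \cite{Gar,DK,Opp}. What does this local expansion cost?

Chapman, Linial and Peled \cite{CLP} put the question in the language of graphs. They asked for which $a>b$ there are arbitrarily large $a$-regular expanders whose vertex neighborhoods are $b$-regular expanders, and how good the two kinds of expansion can be. They proved that the second eigenvalue of the whole graph is at least $b+2\sqrt{a-b-1}-o(1)$. Here we address the local half of the question. A link has bounded size, and taken by itself it can be dense and have tiny nontrivial eigenvalues. The issue is whether such links can be assembled into a large connected graph.

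Known results give a partial answer. If the links have normalized second eigenvalue at most $\lambda$, then by Oppenheim's trickling-down theorem \cite{Opp} that of the graph is at most $\lambda/(1-\lambda)$. Comparison with \cite{CLP} gives $b/a=O(\lambda)$, and this leads to $a=\Omega(\lambda^{-3})$. Ramanujan complexes \cite{CSZ,LSV}, however, have $b/a=\Theta(\lambda^2)$ and $a=\Theta(\lambda^{-4})$. Dikstein and Hopkins \cite{DH} proved degree lower bounds that are super-exponential in the dimension for sufficiently regular complexes. As far as we know, the correct power of $\lambda$ had not been determined in any dimension above one. We show that in dimension two it is the one attained by Ramanujan complexes.

The question has a second source. A local spectral condition, $\lambda<\frac12$, forces the fundamental group of a $2$-complex to have property (T) \cite{BS,Zuk}, and random triangular groups satisfy it above density $\frac13$. At density $\frac12$ random groups undergo another transition, from infinite to finite \cite{Gro,Oll,ALS}. The Linial--Meshulam complex likewise becomes simply connected when the triangle probability is about $n^{-1/2}$ \cite{BHK,LP}. Those proofs use the independence of the triangles. Our theorem shows that finiteness at these densities follows from the spectrum and density of the links alone.

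\subsection*{Preliminaries, main results and organization}
The \emph{link} $G_v$ of a vertex $v$ in a graph $G$ is the graph induced on the neighbors of $v$. As in \cite{CLP}, $G$ is \emph{$(a,b)$-regular} if it is $a$-regular and all its links are $b$-regular. Logarithms are natural.

\begin{defin}\label{def:exp}
A finite graph, possibly with edge weights, is a \emph{$\lambda$-expander} if it is connected and all eigenvalues of its random walk lie in $\{-1,1\}\cup[-\lambda,\lambda]$.
\end{defin}

This is the convention used for Ramanujan graphs, and in \cite{CLP} in the discussion of Garland's method. It includes two-sided expanders and bipartite one-sided expanders.

\begin{examples}\label{examples}
\mbox{}
\begin{enumerate}
\item The complete tripartite graph $K_{b,b,b}$ is $(2b,b)$-regular and its links are $0$-expanders. So a lower bound on $\lambda$ has to use the size of the graph.
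\item The $[1,1,0]$-polygraphs of \cite{CLP} are arbitrarily large and $(3d^2,2d)$-regular, with $\lambda=\frac12$.
\item For every prime $q$, two-dimensional Ramanujan complexes \cite{CSZ,LSV} give arbitrarily large connected $(2(q^2+q+1),q+1)$-regular graphs with second eigenvalue at most $6q$. Each link is the incidence graph of a projective plane of order $q$, so $\lambda=\sqrt q/(q+1)$. Thus $\lambda<\sqrt{2b/a}$, and each vertex has fewer than $2\lambda^{-4}$ neighbors and lies in fewer than $\lambda^{-6}$ triangles.
\end{enumerate}
\end{examples}

Our first theorem is an Alon--Boppana bound for links.

\begin{thm}\label{thm:regular}
Let $G$ be a connected $(a,b)$-regular graph on $n$ vertices all of whose links are $\lambda$-expanders. Then
\[
\lambda\ \ge\ \Big(\frac14-o_n(1)\Big)\sqrt{\frac ba}.
\]
More precisely, if $T\ge1$ is an integer and $n\ge 96\,a^{T+1}$, then $\lambda\ge\frac14\,a^{-1/(2T)}\sqrt{b/a}$.
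\end{thm}

\begin{cor}\label{cor:regular}
Suppose that there are infinitely many connected $(a,b)$-regular graphs whose links are $\lambda$-expanders. Then $a\ge\frac1{16}\lambda^{-4}-2\lambda^{-2}$. If the links are Ramanujan graphs, then $b\le8\sqrt a$.
\end{cor}

For the next two theorems we drop regularity. By a \emph{$2$-complex} we mean a locally finite cell complex $X$ whose $2$-cells are triangles and in which every vertex and every edge lies in a triangle. It need not be simplicial. The triangles carry positive weights, equal to $1$ by default. The link $X_x$ has a vertex for every end of an edge at $x$, and an edge for every corner of a triangle at $x$, with the weight of that triangle. We assume that links have no loops. In a link, let $w(\alpha,\beta)$ be the total weight of the edges between $\alpha$ and $\beta$, let $d(\alpha)=\sum_\beta w(\alpha,\beta)$, and let $\vol(X_x)=\sum_\alpha d(\alpha)$. The \emph{sparsity} of $X$ is
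\[
R(X)=\sup_{x}\ \max_{\alpha,\beta\in X_x}\ \frac{w(\alpha,\beta)\vol(X_x)}{d(\alpha)\,d(\beta)}.
\]
When all links are simple $b$-regular graphs on $a$ vertices, $R(X)=a/b$.

\begin{thm}\label{thm:finite}
Let $X$ be a finite connected $2$-complex all of whose links are $\lambda$-expanders. If $\lambda^2R(X)\le\frac1{16}$, then $\pi_1(X)$ is finite.
\end{thm}

Let $\Gamma=\langle S\mid\mathcal R\rangle$ be a finite presentation whose relators are cyclically reduced words of length three. Its link is the graph on $S\sqcup S^{-1}$ in which each relator $xyz$ contributes the edges $\{x^{-1},y\}$, $\{y^{-1},z\}$ and $\{z^{-1},x\}$.

\begin{cor}\label{cor:group}
Suppose that the link of such a presentation is a simple $b$-regular graph on $a=2|S|$ vertices and is a $(K/\sqrt b)$-expander. If $b\ge4K\sqrt a$, then $\Gamma$ is finite.
\end{cor}

There are $ab/6$ relators, so for bounded $K$ the corollary applies from order $|S|^{3/2}$ relators onward. This is density $\frac12$, and at every smaller density random triangular groups are infinite \cite{Zuk,Oll}. For comparison, the bound $b/a=O(\lambda)$ requires $b$ of order $a^{2/3}$.

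Finally, the degree bound needs no regularity of any kind.

\begin{thm}\label{thm:weighted}
There is an absolute constant $c>0$ with the following property. Let $X$ be a finite connected weighted simplicial $2$-complex whose links are $\lambda$-expanders with at most $\Delta$ vertices. Suppose that the triangles at each vertex carry at most a $\frac12\lambda^2\Delta^{-\log\Delta}$ fraction of the total weight. Then some vertex of $X$ has at least $c\lambda^{-4}$ neighbors and lies in at least $c\lambda^{-6}$ triangles.
\end{thm}

For unweighted complexes, the assumption on the weights holds as soon as the number of vertices is large in terms of $\lambda$ and $\Delta$. By Example \ref{examples}(3), both bounds are tight up to the value of $c$.

All three theorems come from one random process. We roll a triangle through the complex, each time replacing its oldest vertex by a random one. If the links are much denser than $\lambda^2$, the triangle stays nearly uniform among the triangles at its oldest vertex. In a large complex, expansion then forces the entropy to grow by about $\log\lambda^{-2}$ per step. On the other hand, an entropy inequality in the links limits the growth to $\log(a/b)$ per step.

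Section \ref{sec:chambers} sets up the operators and Section \ref{sec:rolling} analyzes the process. Theorems \ref{thm:regular} and \ref{thm:finite} are proved in Section \ref{sec:bounds}, and Theorem \ref{thm:weighted} in Section \ref{sec:weighted}. Section \ref{sec:tight} concerns tightness. We end with open questions, among them the case of higher dimensions, which we do not settle.

\section{Chambers and averaging operators}\label{sec:chambers}

Types are taken modulo $3$. Whenever $i,j,k$ appear together, they are the three types in some order.

\begin{defin}
A \emph{chamber system} is a nonempty countable set $\Omega$ of \emph{chambers} with positive weights $\pi$, together with six partitions $\mathcal P_0,\mathcal P_1,\mathcal P_2,\mathcal E_0,\mathcal E_1,\mathcal E_2$ into finite blocks, such that $\mathcal P_j$ refines $\mathcal E_i$ for $j\neq i$. The blocks of $\mathcal P_i$ are the \emph{edges} of type $i$, and those of $\mathcal E_i$ are the \emph{vertices} of type $i$. The system is \emph{connected} if any two chambers are joined by a sequence of chambers in which consecutive ones lie in a common edge.
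\end{defin}

The edge of type $i$ of a chamber should be pictured as the side opposite its vertex of type $i$. The total weight $\pi(\Omega)$ may be infinite. We write $\int f=\sum_x\pi(x)f(x)$ and $\langle f,g\rangle=\int fg$. Let $P_i$ and $E_i$ be the operators that replace a function by its weighted average on each block of $\mathcal P_i$ and of $\mathcal E_i$, respectively. They are orthogonal projections on $\ell^2(\Omega,\pi)$, they preserve nonnegativity and integrals, and
\[
E_iP_j=P_jE_i=E_i\qquad(j\ne i).
\]
We call $\Omega$ \emph{$\lambda$-expanding} if $\|P_jP_k-E_i\|\le\lambda$ for all $i,j,k$. This operator acts separately on each vertex of type $i$, so the condition is local.

If $v,e,e'$ are the blocks of $\mathcal E_i,\mathcal P_j,\mathcal P_k$ that contain a chamber $x$, then the \emph{$i$-th ratio} of $x$ is
\[
\rho_i(x)=\frac{\pi(v)\,\pi(e\cap e')}{\pi(e)\,\pi(e')}.
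\]
We say that $\Omega$ has \emph{degree at most $\Delta$} if every vertex of type $i$ contains at most $\Delta$ edges of each type $j\neq i$. An edge of type $j$ lies in a single vertex of type $k$. So in this case every vertex meets at most $\Delta$ vertices of each other type.

\begin{lem}\label{lem:reduction}
Let $X$ be a connected $2$-complex whose links are $\lambda$-expanders with at most $\Delta$ vertices. There is a connected $\lambda$-expanding chamber system $\Omega$ of degree at most $\Delta$, finite if $X$ is finite, with the following properties.
\begin{enumerate}
\item $\pi(\Omega)$ is at least the total weight of the triangles of $X$.
\item All ratios are at most $R(X)$.
\item Each vertex $v$ of $\Omega$, say of type $i$, lies over a vertex $x$ of $X$, and $\pi(v)\le\vol(X_x)$. The edges of type $j$ in $v$ correspond to distinct vertices of $X_x$, and so do the edges of type $k$. Intersecting edges of these two types correspond to adjacent vertices.
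\end{enumerate}
\end{lem}

\begin{proof}
A chamber is a triangle of $X$ with its corners labeled $0,1,2$, and its weight is that of the triangle. Orient the side opposite corner $i$ from corner $i+1$ to corner $i+2$. Two chambers are in the same block of $\mathcal P_i$ if this gives the same oriented edge of $X$. Let $\mathcal E_i$ be the finest partition that is refined by both $\mathcal P_j$ and $\mathcal P_k$.

Fix a vertex $x$ of $X$. The chambers whose corner $i$ is at $x$ are the oriented edges of $X_x$. One of $\mathcal P_j,\mathcal P_k$ groups them by their tail $\alpha$, and the other by their head $\beta$. These blocks have weights $d(\alpha)$ and $d(\beta)$, and their intersection has weight $w(\alpha,\beta)$. Averaging a function of the tail over the oriented edges with a given head is the random walk operator $W$ of $X_x$.

If $X_x$ is not bipartite, all these chambers form one block of $\mathcal E_i$, of weight $\vol(X_x)$, and $W$ has norm at most $\lambda$ on functions of mean zero. If $X_x$ is bipartite, they form two blocks of weight $\frac12\vol(X_x)$, according to the side of the tail. A function on one side with mean zero is orthogonal to the eigenfunctions of both $1$ and $-1$, so again $W$ shrinks it by a factor $\lambda$. This proves that the system is $\lambda$-expanding, and gives (2), (3) and the bound on the degree.

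Now let $\Omega$ be one connected component of this system. As $X$ and its links are connected, any two triangles are joined by a sequence of triangles in which consecutive ones share an edge. A labeling can be carried along such a sequence. Hence $\Omega$ contains a labeling of every triangle, which gives (1).
\end{proof}

A \emph{density} is a finitely supported function $f\ge0$ with $\int f=1$. The next lemma is the only place where connectivity and size are used. It is a form of Garland's method, stated in terms of angles between subspaces as in \cite{EJ,Kas}. We include the short proof.

\begin{lem}\label{lem:global}
Let $\Omega$ be connected and $\lambda$-expanding, with $\lambda\le\frac14$. If $g=E_ig$ and $h=P_ih$ are densities, then
\[
\langle\sqrt g,\sqrt h\rangle\ \le\ 2\lambda+\sqrt{\frac{\pi(\supp g)}{\pi(\Omega)}},
\]
where the last term is $0$ if $\pi(\Omega)=\infty$.
\end{lem}

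\begin{proof}
Let $\Pi$ be the projection onto the constants if $\pi(\Omega)<\infty$, and let $\Pi=0$ otherwise. Put $Q_j=1-P_j$ and $H=Q_0+Q_1+Q_2$. By connectivity, $\Pi$ is the projection onto $\ker H$.

For any ordering $i,j,k$ of the types, $P_j-E_i$ and $P_k-E_i$ are orthogonal projections whose product has norm at most $\lambda$. So their sum has norm at most $1+\lambda$, and the spectrum of $Q_j+Q_k$ lies in $\{0\}\cup[1-\lambda,2]$. Therefore $(Q_j+Q_k)^2\succeq(1-\lambda)(Q_j+Q_k)$, that is,
\[
Q_jQ_k+Q_kQ_j\succeq-\lambda(Q_j+Q_k).
\]
Summing over the three pairs gives $H^2\succeq(1-2\lambda)H$, whence $H\succeq(1-2\lambda)(1-\Pi)$.

Let $\varphi=E_i\varphi$ satisfy $\Pi\varphi=0$, and put $\psi=P_i\varphi$. Then $\Pi\psi=0$ and $Q_i\psi=0$. For $j\ne i$ we have $\varphi=P_j\varphi$ and $Q_jE_k=0$, so $Q_j\psi=Q_j(P_iP_j-E_k)\varphi$ has norm at most $\lambda\|\varphi\|$. Thus
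\[
\tfrac12\|\psi\|^2\le\langle\psi,H\psi\rangle\le2\lambda^2\|\varphi\|^2 .
\]
This shows that $\|P_iE_i-\Pi\|\le2\lambda$. Finally, $\sqrt g$ and $\sqrt h$ are unit vectors fixed by $E_i$ and $P_i$ respectively, so
\[
\langle\sqrt g,\sqrt h\rangle=\langle P_iE_i\sqrt g,\sqrt h\rangle\le2\lambda+\|\Pi\sqrt g\|,
\]
and $\|\Pi\sqrt g\|^2\le\pi(\supp g)/\pi(\Omega)$ by Cauchy--Schwarz.
\end{proof}

\section{The Rolling Triangle}\label{sec:rolling}

In this section $\Omega$ is a chamber system, not necessarily connected, in which all ratios are at most $R$. Then for every finitely supported $f\ge0$,
\begin{equation}\label{eq:D}
P_jP_kf\le R\,E_if\qquad\text{pointwise.}
\end{equation}
Indeed, on an edge $e$ of type $j$ inside a vertex $v$ of type $i$, the left side equals $\sum_{e'}\frac{\pi(e\cap e')}{\pi(e)\pi(e')}\int_{e'}f$, where $e'$ runs over the edges of type $k$ in $v$. Taking $f=\mathbf 1_v$ shows that $R\ge1$.

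We also assume that there are $A\ge1$ and $\lambda\ge 0$ such that for every finitely supported $f\ge0$ and all $i,j,k$,
\begin{equation}\label{eq:L}
\sqrt{E_i\big((P_jP_kf)^2\big)}\ \le\ A\Big(\lambda\sqrt{E_i(f^2)}+E_if\Big)\qquad\text{pointwise.}
\end{equation}
A $\lambda$-expanding system satisfies \eqref{eq:L} with $A=1$, by the triangle inequality on each vertex of type $i$. Larger values of $A$ are needed only in Section \ref{sec:weighted}.

Fix a vertex $o$ of type $0$ and define densities
\[
f_0=\frac{\mathbf 1_o}{\pi(o)},\qquad f_{t+1}=P_tf_t .
\]
Thus $f_t$ is the law of a random chamber whose vertex of type $t$ is resampled at time $t$. This is the sequential sweep, whose mixing on high-dimensional expanders was studied in \cite{AP}. Note that
\begin{equation}\label{eq:keep}
E_{t+1}f_{t+1}=E_{t+1}f_t,\qquad E_{t+2}f_{t+2}=E_{t+2}f_t .
\end{equation}
For a density $f$ let $\Ent(f)=\int f\log f$. This quantity decreases as $f$ spreads out. In particular, by Jensen's inequality, no $P_i$ or $E_i$ can increase it. We follow the quantities
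\[
s_t=\Ent(f_t),\qquad u_t=\Ent(E_tf_t),\qquad m_t=\int\sqrt{E_t(f_t^2)},\qquad g_t=\frac{\sqrt{E_t(f_t^2)}}{m_t}.
\]
The number $m_t\geq 1$ measures how far $f_t$ is from being constant on each vertex of type $t$, and $m_0=1$. The function $g_t=E_tg_t$ is a density with the same support as $E_tf_t$. With the convention $0/0=0$, which we use throughout,
\begin{equation}\label{eq:chi}
\int\frac{f_t^2}{g_t}=\int\frac{E_t(f_t^2)}{g_t}=m_t^2 .
\end{equation}

\subsection{Dense links keep the triangle spread out}

\begin{lem}\label{lem:flat}
For every $t\ge0$ we have $m_{t+2}\le A\big(\lambda\sqrt R\,m_t+1\big)$.
\end{lem}

\begin{proof}
Since $g_t=P_{t+1}g_t$, inequality \eqref{eq:D} gives $P_tg_t\le R\,E_{t+2}g_t$. By Cauchy--Schwarz on each edge of type $t$,
\[
f_{t+1}^2=(P_tf_t)^2\le(P_tg_t)\,P_t\big(f_t^2/g_t\big)\le R\,(E_{t+2}g_t)\,P_t\big(f_t^2/g_t\big).
\]
Apply $E_{t+2}$, take square roots and integrate. Cauchy--Schwarz and \eqref{eq:chi} yield
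\[
\int\sqrt{E_{t+2}(f_{t+1}^2)}\le\sqrt R\int\sqrt{E_{t+2}g_t}\,\sqrt{E_{t+2}(f_t^2/g_t)}\le\sqrt R\,m_t .
\]
Now $f_{t+2}=P_{t+1}P_tf_{t+1}$. The lemma follows by integrating \eqref{eq:L} with $f=f_{t+1}$ and $i=t+2$.
\end{proof}

\subsection{A spread out triangle gains entropy}
The next lemma is in the spirit of Avez's inequality between entropy and spectral radius \cite{Ave}.

\begin{lem}\label{lem:gain}
For every $t\ge0$ we have $s_t-s_{t+1}\ge-2\log\big(m_t\langle\sqrt{g_t},\sqrt{f_{t+1}}\rangle\big)$.
\end{lem}

\begin{proof}
Both $g_t$ and $f_{t+1}$ are positive on the support of $f_t$. Since $f_{t+1}=P_tf_t$, we have $s_{t+1}=\int f_t\log f_{t+1}$. Hence
\[
s_{t+1}-s_t=\int f_t\log\frac{f_t}{g_t}+2\int f_t\log\frac{\sqrt{g_tf_{t+1}}}{f_t}.
\]
By Jensen's inequality and \eqref{eq:chi}, the first term is at most $2\log m_t$. By Jensen's inequality again, the second is at most $2\log\int\sqrt{g_tf_{t+1}}$.
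\end{proof}

\subsection{Dense links limit the gain}
We use a version of strong subadditivity with an additive error. Inequalities of this type are known as entropic uncertainty relations or approximate tensorization, see e.g.\ \cite{BCR}.

\begin{lem}\label{lem:ssa}
Every density $f$ satisfies
\[
\Ent(P_jf)+\Ent(P_kf)-\Ent(f)-\Ent(E_if)\le\log R .
\]
Consequently, $(u_t-u_{t+2})-(s_t-s_{t+1})\le\log R$ for every $t\ge0$.
\end{lem}

\begin{proof}
By Jensen's inequality the left side is
\[
\int f\log\frac{(P_jf)(P_kf)}{f\,E_if}\ \le\ \log\int\frac{(P_jf)(P_kf)}{E_if}\ =\ \log\Big\langle P_kP_jf,\frac{f}{E_if}\Big\rangle ,
\]
and this is at most $\log R$ by \eqref{eq:D}. For the second statement take $f=f_t$ and $(j,k,i)=(t,t+1,t+2)$. Then $\Ent(P_tf_t)=s_{t+1}$, and $\Ent(E_{t+2}f_t)=u_{t+2}$ by \eqref{eq:keep}. Also $\Ent(P_{t+1}f_t)\ge\Ent(E_tP_{t+1}f_t)=u_t$.
\end{proof}

\subsection{Putting it together}
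In the long run $u_t$ and $s_t$ decrease at the same rate. So Lemma \ref{lem:ssa} compares the gain of two steps with the gain of one, and bounds the difference.

\begin{prop}\label{prop:main}
Suppose that $A\lambda\sqrt R\le\frac14$. Let $T\ge1$ be an integer, let $B=s_0-u_1$, and let $\theta$ be the maximum of $\langle\sqrt{g_t},\sqrt{f_{t+1}}\rangle$ over $t=0,2,\dots,2T-2$. Then
\[
\tfrac43\,A\,\theta\sqrt R\ \ge\ e^{-B/(2T)} .
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:flat} gives $m_{t+2}\le\frac14m_t+A$. As $m_0=1$, we get $m_t\le\frac43A$ for all even $t$. Write $\gamma_t=s_t-s_{t+1}$. By Lemma \ref{lem:gain},
\begin{equation}\label{eq:even}
\gamma_0+\gamma_2+\dots+\gamma_{2T-2}\ \ge\ -2T\log\big(\tfrac43A\theta\big).
\end{equation}
Now sum the second statement of Lemma \ref{lem:ssa} over the \emph{odd} times $t=1,3,\dots,2T-1$:
\[
u_1-u_{2T+1}-(\gamma_1+\gamma_3+\dots+\gamma_{2T-1})\le T\log R .
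\]
Since $\gamma_0+\gamma_1+\dots+\gamma_{2T-1}=s_0-s_{2T}$, this says that
\[
(\gamma_0+\gamma_2+\dots+\gamma_{2T-2})-B+(s_{2T}-u_{2T+1})\le T\log R .
\]
Here $s_{2T}\ge s_{2T+1}\ge u_{2T+1}$. Together with \eqref{eq:even} we obtain $-2\log(\frac43A\theta)\le\log R+B/T$, as claimed.
\end{proof}

It remains to control $B$ and the supports of the $g_t$.

\begin{lem}\label{lem:start}
Suppose that $\Omega$ is finite and has degree at most $\Delta$. Then $o$ can be chosen so that $B\le\log\Delta$. For any choice of $o$, the support of $g_{2\ell}$ is a union of at most $\Delta^\ell$ vertices of type $2\ell$.
\end{lem}

\begin{proof}
By \eqref{eq:keep},
\[
B=\Ent(f_0)-\Ent(E_1f_0)=\sum_v\frac{\pi(o\cap v)}{\pi(o)}\log\frac{\pi(v)}{\pi(o\cap v)},
\]
where $v$ runs over the vertices of type $1$ that meet $o$. Average this over $o$ with weights $\pi(o)/\pi(\Omega)$. The result is the conditional Shannon entropy of the type $0$ vertex of a random chamber given its type $1$ vertex, and this is at most $\log\Delta$.

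By \eqref{eq:keep} again, the support of $g_{t+2}$ is the union of the vertices of type $t+2$ that meet $\supp f_t\subseteq\supp g_t$. The second statement follows by induction.
\end{proof}

\section{The eigenvalues of the links -- Lower bounds}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Put $R=a/b$. We may assume that $\lambda\sqrt R\le\frac14$, and in particular $\lambda\le\frac14$. Apply Lemma \ref{lem:reduction} to the complex formed by the triangles of $G$. The resulting system has degree at most $a$ and ratios at most $R$. Its total weight is at least $nab/6$, and each of its vertices has weight at most $ab$.

Choose $o$ as in Lemma \ref{lem:start}, so that $B\le\log a$. By that lemma and Lemma \ref{lem:global},
\[
\theta\le2\lambda+\sqrt{\frac{6a^{T-1}}{n}}\le2\lambda+\frac1{4a}.
\]
Proposition \ref{prop:main} with $A=1$ now gives
\[
\frac34\,a^{-1/(2T)}\ \le\ \theta\sqrt R\ \le\ 2\lambda\sqrt R+\frac1{4\sqrt a}\ \le\ 2\lambda\sqrt R+\frac14\,a^{-1/(2T)} .
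\]
Hence $\lambda\sqrt R\ge\frac14a^{-1/(2T)}$. For fixed $a$ we can let $T\to\infty$ with $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Theorem \ref{thm:regular} gives $a/b\ge\frac1{16}\lambda^{-2}$. The squares of the normalized eigenvalues of a link add up to $a/b$, so $a/b\le2+a\lambda^2$. These two inequalities give the first statement. For Ramanujan links we can take $\lambda=2/\sqrt b$, and then $a/b\ge b/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $\pi_1(X)$ is infinite. The universal cover of $X$, with the lifted weights, has the same links as $X$ and has infinite total weight. Lemma \ref{lem:reduction} turns it into a connected $\lambda$-expanding chamber system with $\pi(\Omega)=\infty$ and ratios at most $R=R(X)$. Since $R\ge1$, we have $\lambda\le\frac14$.

Start the process at any vertex of type $0$. Then $B$ is finite and does not depend on $T$, and $\theta\le2\lambda$ by Lemma \ref{lem:global}. Proposition \ref{prop:main} with $A=1$ gives
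\[
e^{-B/(2T)}\le\tfrac83\lambda\sqrt R\le\tfrac23
\]
for every $T$. This fails when $T$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:group}]
The presentation complex has fundamental group $\Gamma$ and a single vertex, whose link is the link of the presentation. Here $\lambda^2R(X)=K^2a/b^2\le\frac1{16}$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:regular} applies verbatim to every finite connected $2$-complex whose links are simple $b$-regular $\lambda$-expanders on $a$ vertices. So if $\lambda<\frac14a^{-1/(2T)}\sqrt{b/a}$, then the universal cover, which is finite by Theorem \ref{thm:finite}, has fewer than $96a^{T+1}$ vertices. This also bounds the order of the fundamental group.

The group need not be trivial. For a large prime $p$, the group $\mathbb Z/p$ acts freely on the complete $2$-complex with $p$ vertices. The quotient has complete links and fundamental group $\mathbb Z/p$.
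\end{rem}

\section{Irregular and weighted complexes}\label{sec:weighted}

In an irregular complex a bound on the degree does not give a useful bound on every ratio. We therefore show that a constant fraction of the chambers have a large ratio, and then count inside one link.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Put $r=10^{-12}\lambda^{-2}$. If $r<96$, then $\lambda$ exceeds an absolute constant and the theorem holds for $c$ small enough. So assume that $r\ge96$, and in particular $\lambda\le\frac14$. Let $\Omega$ be the system given by Lemma \ref{lem:reduction}. Call a chamber \emph{good} if its three ratios are at most $r$.

\medskip\noindent\emph{Step 1: the good chambers have weight less than $\frac34\pi(\Omega)$.}
Suppose otherwise, and start from the set of good chambers. Whenever the remaining chambers in a block of one of the six partitions carry a positive fraction less than $\frac1{12}$ of its weight, delete them. Each block is emptied at most once, so the deleted weight is at most $\frac6{12}\pi(\Omega)$. We are left with a nonempty set $\Omega'$ of good chambers that carries at least $\frac1{12}$ of the weight of every block it meets.

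Restrict the weights and the six partitions to $\Omega'$. This gives a chamber system of degree at most $\Delta$ whose ratios are at most $R=144r$. Let $P_i'$ and $E_i'$ be its operators, and extend functions on $\Omega'$ by zero. For $f\ge0$ we have, at every point of $\Omega'$,
\begin{equation}\label{eq:compare}
P_if\le P_i'f\le12P_if,\qquad E_if\le E_i'f\le12E_if .
\end{equation}
Since $\Omega$ satisfies \eqref{eq:L} with $A=1$, it follows that on $\Omega'$
\[
\sqrt{E_i'\big((P_j'P_k'f)^2\big)}\le144\sqrt{12}\,\sqrt{E_i\big((P_jP_kf)^2\big)}\le500\Big(\lambda\sqrt{E_i'(f^2)}+E_i'f\Big).
\]
So $\Omega'$ satisfies \eqref{eq:L} with $A=500$. As $\lambda\sqrt R=12\cdot10^{-6}$, we have $A\lambda\sqrt R\le\frac14$.

Run the process of Section \ref{sec:rolling} in $\Omega'$, with $T=\lceil\log\Delta\rceil$ and with $o$ chosen by Lemma \ref{lem:start}, so that $B\le T$. Let $t\le2T-2$ be even. By \eqref{eq:compare}, $g_t\le12E_tg_t$ and $f_{t+1}\le12P_tf_{t+1}$. The functions $E_tg_t$ and $P_tf_{t+1}$ are densities on $\Omega$, and the first is supported on at most $\Delta^{T-1}\le\Delta^{\log\Delta}$ vertices of $\Omega$. The volume of a link is twice the weight of the triangles at its vertex. So by our assumption and Lemma \ref{lem:reduction}, this support has weight at most $\lambda^2\pi(\Omega)$. Lemma \ref{lem:global}, applied in $\Omega$, gives $\theta\le12\cdot3\lambda$. Proposition \ref{prop:main} now yields
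\[
e^{-1/2}\le\tfrac43\cdot500\cdot36\,\lambda\sqrt R=0.288,
\]
a contradiction.

\medskip\noindent\emph{Step 2: counting in one link.}
By Step 1 there is a type $i$ such that the chambers with $\rho_i>r$ carry at least $\frac1{12}$ of the weight of $\Omega$. The same then holds inside some vertex $v$ of type $i$. Normalize the weights in $v$ to a probability measure $p$. Choose a chamber according to $p$, let $e$ and $e'$ be its edges of types $j$ and $k$, and let
\[
\rho=\frac{p(e\cap e')}{p(e)\,p(e')}
\]
be its $i$-th ratio. For fixed $e$ put $\varphi=\mathbf 1_e/p(e)$. The function $P_k\varphi$ takes the value $\rho$ on $e'$. So, with norms taken in $\ell^2(v,p)$,
\[
\mathbb E[\rho\mid e]=\|P_k\varphi\|^2=1+\|(P_kP_j-E_i)\varphi\|^2\le1+\frac{\lambda^2}{p(e)} .
\]
By Markov's inequality, $\rho>48(1+\lambda^2/p(e))$ with probability at most $\frac1{48}$, and likewise for $e'$. Hence with probability at least $\frac1{24}$ we have $\rho>r$ and neither of these two events occurs. Since $r\ge96$, in that case both $p(e)$ and $p(e')$ are at most $96\lambda^2/\rho$, and so
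\[
p(e)\le\frac{96\lambda^2}{r},\qquad p(e\cap e')=\rho\,p(e)\,p(e')\le\frac{96^2\lambda^4}{r}.
\]
Therefore $v$ contains at least $r/(24\cdot96\lambda^2)$ edges of type $j$, and at least $r/(24\cdot96^2\lambda^4)$ intersecting pairs $(e,e')$. By Lemma \ref{lem:reduction}(3), the corresponding link of $X$ has $\Omega(\lambda^{-4})$ vertices and $\Omega(\lambda^{-6})$ edges.
\end{proof}

\section{For which $(a,b)$ is the bound tight?}\label{sec:tight}

A single link already forces $\lambda^2\ge1/b-2/a$, by the trace computation in the proof of Corollary \ref{cor:regular}. Theorem \ref{thm:regular} overtakes this bound when $b$ is of order $\sqrt a$. From that point on it is tight at every scale, and the optimal local and global expansion can be attained together.

\begin{prop}\label{prop:tight}
Let $\sqrt a\le b<a$. There are $a'$ and $b'$, within absolute constant factors of $a$ and $b$, and arbitrarily large connected $(a',b')$-regular graphs whose links are $\sqrt{2b'/a'}$-expanders and whose second eigenvalue is at most $6b'$.
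\end{prop}

\begin{proof}
Choose a prime $q$ with $a/b\le q\le2a/b$, and let $m=\lceil b/q\rceil$. As $b/q\ge\frac12$, we have $b/q\le m\le2b/q$. Take a graph from Example \ref{examples}(3), replace each vertex by an independent set of size $m$, and replace each edge by a complete bipartite graph. The result is $(a',b')$-regular with
\[
a'=2m(q^2+q+1)=\Theta(a),\qquad b'=m(q+1)=\Theta(b).
\]
Its links arise from the original links by the same operation. The operation multiplies every eigenvalue by $m$ and adds zeros. So $\lambda$ and the ratio of the two degrees are unchanged, and the second eigenvalue of the graph is at most $6qm\le6b'$.
\end{proof}

The second eigenvalue is at least $b'-o(1)$ by \cite{CLP}. So for $b\ge\sqrt a$, and up to constant factors in all parameters, the best normalized eigenvalues of large $(a,b)$-regular graphs are $\sqrt{b/a}$ in the links and $b/a$ in the whole graph.

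\section{Open Questions and Remarks}

\begin{enumerate}
\item {\bf Higher dimensions:} In a $d$-dimensional Ramanujan complex whose one-dimensional links are $\lambda$-expanders, each vertex lies in about $\lambda^{-d(d+1)}$ top faces. Is this optimal for every fixed $d$? The case $d=1$ corresponds to the Alon--Boppana theorem, and the case $d=2$ is Theorem \ref{thm:weighted}. We have not been able to extend our argument to $d\ge3$. Without regularity assumptions it is not even known that the exponent must grow quadratically with $d$, see \cite{DH,BH}.

\item {\bf The constant:} Infinite families satisfy $\lambda^2a/b\ge\frac1{16}$, while for Ramanujan complexes this quantity tends to $2$ as $q\to\infty$. Is $2$ the correct constant as $\lambda\to0$? Must a nearly extremal complex resemble a building, or a blow-up of one?

\item {\bf One-sided links:} Definition \ref{def:exp} restricts the negative eigenvalues of a non-bipartite link, and our proof uses this in Lemmas \ref{lem:global} and \ref{lem:flat}. Does Theorem \ref{thm:regular} remain true if only the second largest eigenvalue of each link is bounded?

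\item {\bf Non-bipartite links:} All the graphs of Proposition \ref{prop:tight} have bipartite links. Are there arbitrarily large finite complexes of degree $O(\lambda^{-4})$ whose links are two-sided $\lambda$-expanders?
\end{enumerate}

\end{document}
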